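\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{df}{Def}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lem}[df]{Lemma}
\newtheorem{conv}[df]{Convention}
\newtheorem{prop}[df]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HG}{\operatorname{HG}}
\newcommand{\val}{\operatorname{val}}

\title{Complexity of the hat guessing number of undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the hat guessing game on a graph, each vertex sees the hat colours of its neighbours and guesses its own. The hat guessing number is the largest number of colours for which one correct guess can be guaranteed. Butler, Hajiaghayi, Kleinberg and Leighton (2008) asked how hard it is to compute. On undirected graphs the game with three colours is decidable in polynomial time; for more colours, not even NP-hardness seems to have been shown.

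We prove that, for every sufficiently large fixed $q$, it is NEXP-complete to decide whether an undirected graph has hat guessing number at least $q$. In particular, this problem is unconditionally outside NP and coNP.

We also locate the source of the hardness: a) the problem stays NEXP-complete on graphs of bounded pathwidth with boundedly many vertices of large degree; b) it is $\Sigma_2^p$-complete on graphs of bounded degree; and c) it takes linear time when degree and treewidth are both bounded.
\end{abstract}

\section{Introduction}

Two players receive a red or a blue hat each. They look at one another, and then simultaneously guess their own colours. Each of them is wrong in half of the cases, whatever they do; but they can make sure that one of them is right, by agreeing that the first will bet on equal colours and the second on different ones. In the same way, $q$ players can handle $q$ colours: player number $a$ bets that the sum of all the colours is $a$ modulo $q$. Butler, Hajiaghayi, Kleinberg and Leighton (\cite{BHKL}) studied what happens when the players sit on the vertices of a graph $G$ and see only their neighbours. The largest number of colours for which one correct guess can then be guaranteed is called the \emph{hat guessing number} $\HG(G)$ (\cite{Far}, \cite{ABST}, \cite{BDFGM}).

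This number has been determined for few graphs. Trees cannot handle three colours (\cite{BHKL}), and a cycle can do so exactly when its length is $4$ or a multiple of $3$ (\cite{Szc}). Kokhas and Latyshev (\cite{KL}) completed the picture for three colours: a connected graph has $\HG(G)\leq 2$ if and only if it is a tree, or it has a single cycle, whose length is at least $5$ and not divisible by $3$. So $\HG(G)\geq 3$ is an easily recognized property. The question of how hard it is to compute $\HG(G)$ in general goes back to \cite{BHKL}. The obvious algorithm guesses a strategy and runs in nondeterministic exponential time; the problem would drop into the polynomial hierarchy if strategies could always be taken to be efficiently computable. Bla\v{z}ej, Dvo\v{r}\'ak and Opler (\cite{BDO}), who compute a fractional version of $\HG$ on chordal graphs in polynomial time, recall the question and report that they know of no hardness result for these games. McInnis (\cite{McI}) solves the games on trees and cycles in which the number of colours varies from player to player, and lists several questions on complexity among the open problems. The closest hardness result we know is due to Bridoux, Durbec, Perrot and Richard (\cite{BDPR}): it is NEXP-complete to decide whether a \emph{signed directed} graph is the interaction graph of a Boolean network without fixed points. There, the signs restrict the functions that the vertices may use; in the hat game there is no such restriction.

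We show that the obvious algorithm puts the problem in the right complexity class. For each fixed $q\geq 2^{385}$, deciding whether an undirected graph satisfies $\HG(G)\geq q$ is NEXP-complete, and this remains true on graphs of bounded pathwidth. Therefore the theorem of \cite{KL} has no analogue for large $q$: neither the winning nor the losing graphs have certificates that can be checked in polynomial time. The constant has not been optimized, and we leave the values $4\leq q<2^{385}$ open.

To see why NEXP is a natural candidate, consider the path $u-v-w$. The players can win on it if and only if the sentence
$$\forall x_u\forall x_v\forall x_w\ \exists y_u(x_v)\,\exists y_v(x_u,x_w)\,\exists y_w(x_v)\ (y_u=x_u\lor y_v=x_v\lor y_w=x_w)$$
holds in the set of colours; here each existential variable may depend only on the variables listed after it. These are partially ordered quantifiers in the sense of Henkin (\cite{Hen}), and evaluating Boolean formulas with such quantifiers is NEXP-complete (\cite{PRA}). In that problem, however, the quantifier-free part is arbitrary. In a hat game it is always the same disjunction of equalities, and the dependencies are symmetric. The whole instance must be encoded in the graph.

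The disjunction does give the players a way to communicate. If a player with two possible colours computes a bit $\mu$ and guesses $1-\mu$, then either the game is won, or this player's hat shows $\mu$ to all the neighbours. Hints of this kind are a standard tool for building winning strategies (\cite{KL}, \cite{KLR}, \cite{BDFGM}). For a reduction we also need to know that the players \emph{cannot} win in some unintended way, and here two difficulties arise. The first is that hints can be redirected. A player who is able to help two neighbours may spend everything on one of them, who then wins at once; this stands in the way of copying a signal. We solve the problem by passing every signal through a vertex with four colours, where a moderate excess of help is lost to rounding. The second difficulty is that sight is mutual. A player who represents an existential variable must watch unboundedly many players who represent universal variables, and all of these see the watcher's hat. We solve this by encoding each universal variable in a pair of large cliques, which are read through a Ramsey colouring. The encoding survives even if every member of the cliques gets one extra guess for each colour of the watcher.

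The paper is organized as follows. Section \ref{GAMES} defines the games and shows that we may give different players different numbers of colours. Section \ref{FORMULAS} presents the problem that we reduce from. Section \ref{RELAYS} introduces relays, which carry the signals, and section \ref{GADGETS} builds four gadgets out of them. Section \ref{REDUCTION} assembles the gadgets into a game, and section \ref{COMPLEXITY} derives the complexity results. Two auxiliary proofs are given in appendices \ref{APPUNIFORM} and \ref{APPLAYERED}.

\section{Hat guessing games}\label{GAMES}

All graphs are finite, simple and undirected. Following \cite{BDFGM} and \cite{KLR}, we let the number of colours depend on the vertex.

\begin{df}
A \textbf{game} is a pair $(G,h)$, where $G$ is a graph and $h$ assigns to each vertex $v$ an integer $h(v)\geq 2$, its \textbf{hatness}. A \textbf{colouring} gives each vertex $v$ a colour $c_v\in\Z_{h(v)}$. A \textbf{strategy} specifies, for each $v$, a function from the colourings of the neighbours of $v$ to $\Z_{h(v)}$, whose value is the \textbf{guess} of $v$.

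A vertex is \textbf{right} if its guess equals its colour, and \textbf{wrong} otherwise. A set of vertices is wrong if all its members are wrong, and right otherwise. The game is \textbf{winning} if there is a strategy under which some vertex is right in every colouring.
\end{df}

We write $(G,q)$ when $h$ is constantly $q$. Removing colours can only help the players; so, for $q\geq 2$, we have $\HG(G)\geq q$ if and only if $(G,q)$ is winning. Since a vertex does not see itself, it is right in exactly a fraction $1/h(v)$ of all colourings. In particular, $\HG(G)$ is at most the number of vertices.

\begin{conv}
We will often read an element of $\Z_{ab}$ as a pair in $\Z_a\times\Z_b$, by means of an arbitrary fixed bijection. Random choices are uniform and independent, unless stated otherwise.
\end{conv}

A clique can imitate a single player who is allowed several guesses. The argument is the one for complete graphs (cf. \cite{KLR}, \cite{BDO}).

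\begin{df}
A \textbf{team of type $(g,h)$} is a clique $M$ of $g$ vertices of hatness $h$ which all have the same neighbours outside $M$, called its \textbf{outer neighbours}. Its \textbf{value} $\val(M)\in\Z_h$ is the sum of the colours of its members.
\end{df}

\noindent A single vertex of hatness $h$ counts as a team of type $(1,h)$.

\begin{lem}\label{TEAM}
Let $M$ be a team of type $(g,h)$.

1) Let $W\subseteq\Z_h$ be a set of at most $g$ elements, which may depend on the colours of the outer neighbours. The members of $M$ can guess in such a way that $M$ is right whenever $\val(M)\in W$.

2) Under any strategy, and for any colouring of the outer neighbours, $M$ is right for at most a fraction $g/h$ of its colourings.
\end{lem}

\begin{proof}
1) The $i$-th member guesses the colour that would make $\val(M)$ equal to the $i$-th element of $W$, if there is such an element.

2) Each member is right for a fraction $1/h$ of the colourings of $M$.
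\end{proof}

\noindent In the situation of 1), we say that $M$ \textbf{names} the elements of $W$.

The next lemma allows us to return to a constant number of colours at the end of the construction. It is proved in appendix \ref{APPUNIFORM}.

\begin{lem}[Uniformization]\label{UNIFORM}
Let $(G,h)$ be a game, and suppose $q\geq 16\,h(v)^3$ for all $v$. Then one can compute, in time polynomial in $q$ and the size of $G$, a graph $G^q$ such that $(G^q,q)$ is winning if and only if $(G,h)$ is. The graph $G^q$ is obtained by attaching to each vertex $v$ of $G$ two new teams, each with fewer than $q$ members and with $v$ as its only outer neighbour.
\end{lem}

\section{Dependency quantified Boolean formulas}\label{FORMULAS}

A \textbf{dependency quantified Boolean formula} (\cite{PRA}) is an expression
$$\Phi:\ \forall x_1\dots\forall x_n\,\exists y_1(D_1)\dots\exists y_m(D_m)\ \varphi,$$
where $\varphi$ is a propositional formula in the displayed variables, and the \textbf{dependency sets} $D_j$ are subsets of $\{x_1,\dots,x_n\}$. It is \textbf{true} if there are functions $g_j:\{0,1\}^{D_j}\rightarrow\{0,1\}$ such that $\varphi$ holds for every assignment to the $x_i$, when each $y_j$ is given the value of $g_j$. We write literals in the form $x_i=e$ or $y_j=e$, with $e\in\{0,1\}$.

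\begin{df}
$\Phi$ is \textbf{simple} if its dependency sets are pairwise disjoint and $\varphi$ is a disjunction of \textbf{terms}, each of which is a conjunction of one, two or three literals.

A simple formula is \textbf{$\beta$-layered} if $m\leq\beta$ and its variables and terms can be distributed into a sequence of layers so that:\\
1) each layer contains at most $\beta$ variables and at most $\beta$ terms\\
2) every variable of a term lies in the layer of that term or in the preceding one.
\end{df}

\begin{prop}\label{SOURCE}
a) There is a constant $\beta$ such that truth of $\beta$-layered simple formulas is \emph{NEXP}-hard.

b) Truth of simple formulas whose dependency sets are all empty is $\Sigma_2^p$-hard.
\end{prop}

\noindent Hardness always refers to polynomial-time many-one reductions. Part b) is the classical completeness of $\exists\forall$-formulas in 3-DNF (\cite{Sto}). As for a), it is known that a disjunctive normal form (\cite{CHLT}) and a constant number of existential variables (\cite{FT}) suffice for NEXP-hardness. Since we also need the layers, we give a proof in appendix \ref{APPLAYERED}.

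\section{Relays and gadgets: basic definitions}\label{RELAYS}

Each part of our construction will be examined twice. We first describe an \emph{intended strategy}, which the players will use when the formula is true. We then take an arbitrary strategy, and see how an adversary can choose colours against it. Both arguments revolve around the following configuration.

\begin{df}
Let $m\geq 2$. A \textbf{relay of order $m$} consists of a team $M$ of type $(m-1,2m)$ and a vertex $b$ of hatness $4$, its \textbf{port}. The outer neighbours of $M$ are $b$ and the members of one further team, the \textbf{driver} of the relay. The port is not adjacent to the driver.
\end{df}

Read the value of $M$ as a pair $(r,t)\in\Z_m\times\Z_2$; we call $r$ the \textbf{index} of the relay. Read the colour of $b$ as a pair of bits $(b',b'')$. We say that $b$ is \textbf{live}, in a given colouring, if $b'=t$.

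In the intended strategy, the value of the driver determines a \textbf{key} $\kappa\in\Z_m$, in a way that will be specified for each gadget. The team $M$ names the $m-1$ pairs $(\rho,1-b')$ with $\rho\neq\kappa$. The port computes a bit $\mu$ from the colours of its neighbours outside $M$, and guesses $(t,1-\mu)$; we then say that it \textbf{sends} $\mu$. These definitions immediately give:

\begin{lem}\label{LIVE}
Under the intended strategy:

1) If $M$ is wrong and $r\neq\kappa$, then $b$ is live.

2) If $b$ is live and wrong, and it sends $\mu$, then $b''=\mu$.
\end{lem}

Thus $M$ almost succeeds in telling the port one bit of its colour. The driver can switch the relay on by taking care of the remaining case $r=\kappa$.

Now fix an arbitrary strategy and a colouring of the driver. For a colouring $\omega$ of $M$, let $S(\omega)$ be the set of colours of $b$ for which $M$ is wrong. Call $\omega$ \textbf{blocking} if $|S(\omega)|\geq 3$, and \textbf{fatal} if $|S(\omega)|\leq 1$.

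\begin{lem}\label{RELAY}
Let $\alpha$ and $\zeta$ be the fractions of the colourings of $M$ that are blocking and fatal, respectively. Then
$$\alpha\geq\frac1m+\frac\zeta2\qquad\text{and}\qquad\zeta\leq\frac23\Big(1-\frac1m\Big).$$
In particular, more than a third of the colourings are not fatal.
\end{lem}

\begin{proof}
By lemma \ref{TEAM}, the mean of $4-|S(\omega)|$ is at most $4(m-1)/2m=2-2/m$. On the other hand, it is at least $2(1-\alpha-\zeta)+3\zeta$. This last quantity equals $2-2\alpha+\zeta$, and it is at least $3\zeta$. The two inequalities follow.
\end{proof}

This is the rounding effect announced in the introduction. For large $m$ a weak driver, which is right with probability about $1/m$, is enough to switch the relay on. Yet a driver that is right with any probability up to $1/3$ cannot force the adversary into a fatal colouring.

A \textbf{gadget} will consist of some relays, their drivers, possibly some auxiliary vertices, and possibly some \textbf{inputs}, which are ports of relays of other gadgets. The ports of its own relays are its \textbf{outputs}. All its vertices except the outputs form its \textbf{body}. Thus a port belongs to the body of the gadget that uses it as an input, and there will be at most one such gadget.

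\begin{df}
Fix a strategy, and suppose that some vertices outside a gadget have already been coloured. A \textbf{setting} of the gadget is a colouring of its body, together with a set $S_b$ of at least two colours for each output $b$, such that the body is wrong in every colouring of the whole graph which extends these choices and gives each output $b$ a colour from $S_b$.

An output $b$ is \textbf{blocked} by the setting if $|S_b|\geq 3$.
\end{df}

\noindent We will always take $S_b=S(\omega)$, where $\omega$ is the colouring chosen for the team of the relay. That team is then automatically wrong, and we only have to make sure that $\omega$ is not fatal.

\section{The four gadgets}\label{GADGETS}

We need gadgets for existential variables, for copying, for terms and for universal variables. They have the following shapes, where a line between two teams stands for all the edges between them:

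\begin{center}
\begin{tikzpicture}[every node/.style={inner sep=2pt},x=0.95cm,y=0.85cm]
\node (p) at (0,0) {$p$};
\node (pm0) at (-0.6,-1) {$M_0$};
\node (pm1) at (0.6,-1) {$M_1$};
\node (pb0) at (-0.6,-2) {$b_0$};
\node (pb1) at (0.6,-2) {$b_1$};
\draw (p)--(pm0); \draw (pm0)--(pb0); \draw (p)--(pm1); \draw (pm1)--(pb1);
\node at (0,-2.8) {prover};

\node (cb) at (2.4,1) {$b$};
\node (ca) at (3.6,1) {$A$};
\node (cB) at (3,0) {$B$};
\node (cm0) at (2.4,-1) {$M_0$};
\node (cm1) at (3.6,-1) {$M_1$};
\node (cb0) at (2.4,-2) {$b_0$};
\node (cb1) at (3.6,-2) {$b_1$};
\draw (cb)--(ca); \draw (cb)--(cB); \draw (ca)--(cB);
\draw (cB)--(cm0); \draw (cm0)--(cb0); \draw (cB)--(cm1); \draw (cm1)--(cb1);
\node at (3,-2.8) {copier};

\node (t1) at (5.2,0) {$b_1$};
\node at (6,0) {$\cdots$};
\node (t2) at (6.8,0) {$b_d$};
\node (v) at (6,-1.5) {$v$};
\draw (t1)--(v); \draw (t2)--(v);
\node at (6,-2.8) {checker};

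\node (u0) at (8.4,0) {$u_0$};
\node (ud) at (9.4,0) {$\cdots$};
\node (u1) at (10.4,0) {$u_{k-1}$};
\node (sm0) at (8.4,-1) {$M_0$};
\node (sm1) at (10.4,-1) {$M_{k-1}$};
\node (sb0) at (8.4,-2) {$b_0$};
\node (sb1) at (10.4,-2) {$b_{k-1}$};
\draw (u0)--(ud); \draw (ud)--(u1); \draw (u0) to[bend left=40] (u1);
\draw (u0)--(sm0); \draw (sm0)--(sb0); \draw (u1)--(sm1); \draw (sm1)--(sb1);
\node at (9.4,-2.8) {selector};
\end{tikzpicture}
\end{center}

\noindent Each of the four lemmas below has two parts. Part 1) concerns the intended strategy, and part 2) holds for every strategy. When a gadget has several relays, $M_a$, $b_a$ and $r_a$ denote the team, the port and the index of relay number $a$.

\subsection{Provers}

A \textbf{prover} consists of a vertex $p$ of hatness $5$ which drives two relays of order $5$, numbered $0$ and $1$. In addition, $p$ is adjacent to some vertices outside the gadget, which we say it \textbf{observes}.

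In the intended strategy, the key of both relays is the colour of $p$. The vertex $p$ computes a bit $y$ from the observed colours, and guesses $r_y$.

\begin{lem}\label{PROVER}
1) If the body of the prover is wrong, then $b_y$ is live.

2) For every colouring of the observed vertices, the prover has a setting which blocks at least one output.
\end{lem}

\begin{proof}
1) Since $p$ is wrong, $r_y$ differs from the key. Apply lemma \ref{LIVE}.

2) Choose at random the colour of $p$ and colourings $\omega_0,\omega_1$ of $M_0,M_1$. Call the choice \emph{good} if neither $\omega_i$ is fatal and at least one is blocking. Condition on the colour of $p$, and let $\alpha_i,\zeta_i$ be the fractions of lemma \ref{RELAY} for the two relays. By symmetry, assume $\zeta_0\geq\zeta_1$. If $\zeta_0=0$, the choice is good with probability $1-(1-\alpha_0)(1-\alpha_1)\geq 9/25$. If $\zeta_0>0$, it is good with probability at least
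$$\alpha_0(1-\zeta_1)\geq\Big(\frac15+\frac{\zeta_0}2\Big)(1-\zeta_0)=\frac15+\frac{\zeta_0}{2}\Big(\frac35-\zeta_0\Big)>\frac15,$$
because $\zeta_0\leq 8/15$. So the overall probability of a good choice exceeds $1/5$, while $p$ is right with probability exactly $1/5$. Hence there is a good choice in which $p$ is wrong. As $p$ does not see the outputs, this is a setting.
\end{proof}

\subsection{Copiers}

A \textbf{copier} has one input $b$, a team $A$ of type $(107,216)$ and a team $B$ of type $(2,3888)$. The vertices of $\{b\}\cup A\cup B$ are pairwise adjacent, and $B$ drives two relays of order $18$, numbered $0$ and $1$.

The idea is that $A$ and a live input, taken together, fall just short of winning, and can therefore tell $B$ a lot about its value. When the input is blocked they can tell it very little. Since $3888=216\cdot 18$, we may read $\val(B)$ as a pair $(z,\kappa)\in\Z_{216}\times\Z_{18}$. In the intended strategy $\kappa$ is the key of both relays. Put $\sigma=\val(A)+108\,b''$; all computations with $\sigma$ and $z$ are modulo $216$.
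\begin{itemize}
\item The input sends the unique bit $\mu$ with $\val(A)+108\mu-z\in\{0,\dots,107\}$.
\item $A$ names the $107$ values for which $\sigma-z\in\{1,\dots,107\}$.
\item $B$ names $(\sigma,r_0)$ and $(\sigma,r_1)$.
\end{itemize}

\begin{lem}\label{COPIER}
1) If the input is live and the body of the copier is wrong, then both outputs are live.

2) Suppose the relay team of the input has been coloured, and let $S$ be a set of at least two colours. Then the copier has a setting which gives the input a colour from $S$. If $|S|\geq 3$, the setting can be chosen to block both outputs.
\end{lem}

\begin{proof}
1) By lemma \ref{LIVE} we have $b''=\mu$, so $\sigma-z\in\{0,\dots,107\}$. Since $A$ is wrong, $\sigma=z$. Since $B$ is wrong, $\kappa$ differs from both $r_0$ and $r_1$. Apply lemma \ref{LIVE} again.

2) Colour $b$ at random from $S$, and colour $A$ and $B$ at random. Then $b$ and $A$ are both wrong with probability at least
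$$\delta:=1-\frac1{|S|}-\frac{107}{216}.$$
We have $\delta\geq 1/216$ in any case, and $\delta\geq 37/216$ if $|S|\geq3$. By averaging, we can fix a colour in $S$ for $b$ and a colouring of $A$ so that the set $R$ of the colourings of $B$ for which $b$ and $A$ are wrong has density at least $\delta$.

Now choose at random a colouring of $B$ from $R$, and colourings $\omega_0,\omega_1$ of $M_0,M_1$. For fixed $\omega_0,\omega_1$, the team $B$ is right for at most a fraction $2/3888$ of \emph{all} its colourings. So in our experiment it is right with probability at most $1/(1944\,\delta)$. This is at most $1/9$, and at most $1/333$ if $|S|\geq 3$.

On the other hand, apply lemma \ref{RELAY} for each fixed colouring of $B$. With probability greater than $1/9$ neither $\omega_i$ is fatal, and with probability at least $1/18^2=1/324$ both are blocking. Hence there is a choice in which $B$ is wrong and neither $\omega_i$ is fatal; and if $|S|\geq 3$, there is one in which $B$ is wrong and both are blocking. None of $b,A,B$ sees the outputs, so we have the required setting.
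\end{proof}

\subsection{Checkers}

A \textbf{checker} has $d\geq 1$ inputs $b_1,\dots,b_d$, a vertex $v$ of hatness $2^d$ adjacent to all of them, and no outputs. In the intended strategy, the colour of $v$ is read as a string of $d$ bits. The input $b_i$ sends the $i$-th bit, and $v$ guesses $(b_1'',\dots,b_d'')$. This is the known strategy for stars (cf. \cite{BDFGM}).

\begin{lem}\label{CHECKER}
1) If all the inputs are live, then some vertex of the checker is right.

2) Suppose the relay teams of the inputs have been coloured. Let $S_1,\dots,S_d$ be sets of at least two colours, one of which has at least three. Then the checker has a setting which gives each $b_i$ a colour from $S_i$.
\end{lem}

\begin{proof}
1) If the inputs are live and wrong, then $v$ is right, by lemma \ref{LIVE}.

2) The guess of each input now depends only on the colour of $v$. Start with the set $W$ of all colours of $v$. For $i=1,\dots,d$, give $b_i$ a colour from $S_i$ which it guesses for at most $|W|/|S_i|$ of the current elements of $W$, and delete those elements from $W$. In the end
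$$|W|\geq 2^d\cdot\Big(\frac12\Big)^{d-1}\cdot\frac23>1.$$
The guess of $v$ is now determined, and we give $v$ a colour in $W$ different from it.
\end{proof}

\subsection{Selectors}

Fix the constants
$$\ell=2^{115},\qquad k=100\,\ell.$$
A \textbf{selector} consists of a clique of $k$ vertices $u_a$ ($a\in\Z_k$) of hatness $30k$, where $u_a$ drives relay number $a$, of order $30$. The whole clique may be observed by one prover vertex; the body has no other neighbours outside the gadget.

Read the colour of $u_a$ as a pair $(s_a,\kappa_a)\in\Z_k\times\Z_{30}$, and call $\sum_a s_a\in\Z_k$ the \textbf{selected element}. Notice that an observer can compute it. In the intended strategy, $\kappa_a$ is the key of relay $a$, and $u_a$ guesses $(a-\sum_{a'\neq a}s_{a'},\ r_a)$.

The adversary will have to set the selectors before knowing the colour of the observer. We therefore count a vertex $u_a$ as right as soon as it is right for one of the observer's five colours. Trading the sight of a vertex for additional guesses in this way is a device of \cite{BDFGM}. The price is that a short list of outputs, instead of a single one, may remain unblocked.

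\begin{lem}\label{SELECTOR}
1) If the body of the selector is wrong and $a$ is the selected element, then $b_a$ is live.

2) Let $T\subseteq\Z_k$, with $|T|\leq k/10$. Without colouring any vertex outside the selector, one can find a setting for which the list $L=\{a \ | \ b_a \text{ is not blocked}\}$ satisfies $|L|\leq 10$ and $L\cap T=\emptyset$.
\end{lem}

\begin{proof}
1) The first component of the guess of $u_a$ is correct. So $\kappa_a\neq r_a$, and lemma \ref{LIVE} applies.

2) For a colouring $s$ of the clique, let $\theta_a(s)$ be the fraction of the colourings of $M_a$ for which $u_a$ is right for at least one colour of the observer (or simply right, if there is no observer). Once $M_a$ and the rest of the clique are coloured, $u_a$ has at most five possible guesses. Therefore, for random $s$, the mean of $\theta_a(s)$ is at most $5/30k=1/6k$. By Markov's inequality,
$$\Pr\Big(\sum_{a\in\Z_k}\theta_a(s)>\frac13\Big)<\frac12\qquad\text{and}\qquad\Pr\Big(\sum_{a\in T}\theta_a(s)\geq\frac1{30}\Big)\leq\frac{30\,|T|}{6k}\leq\frac12.$$
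Fix an $s$ for which neither event occurs. Then the set $L_0=\{a \ | \ \theta_a(s)\geq 1/30\}$ has at most $10$ elements and is disjoint from $T$; moreover, $\theta_a(s)\leq 1/3$ for all $a$.

We now use lemma \ref{RELAY}. If $a\notin L_0$, the fraction of blocking colourings of $M_a$ is at least $1/30>\theta_a(s)$; so we can pick a blocking one for which $u_a$ is wrong, whatever the colour of the observer. If $a\in L_0$, the fraction of non-fatal colourings is greater than $1/3\geq\theta_a(s)$, and we pick a non-fatal one with the same property. This is a setting, and $L\subseteq L_0$.
\end{proof}

The adversary cannot dictate the list $L$, but can produce many disjoint lists. With two selectors, this is enough to dictate a bit. The decoding function comes from the usual probabilistic argument for Ramsey colourings (\cite{Erd}).

\begin{lem}\label{RAMSEY}
There is a function $\chi:\Z_k\times\Z_k\rightarrow\{0,1\}$ with the following property. Let $L_1,\dots,L_\ell$ and $L'_1,\dots,L'_\ell$ be two sequences, each consisting of pairwise disjoint subsets of $\Z_k$ of size at most $10$, and let $e\in\{0,1\}$. Then there are $i,j$ such that $\chi(a,a')=e$ for all $(a,a')\in L_i\times L'_j$.
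\end{lem}

\begin{proof}
Choose $\chi$ at random. For fixed sequences and fixed $e$, the $\ell^2$ sets $L_i\times L'_j$ are pairwise disjoint and have at most $100$ elements each. So the conclusion fails with probability at most
$$(1-2^{-100})^{\ell^2}\leq\exp(-2^{-100}\ell^2)=\exp(-32768\,\ell).$$
A sequence is determined by a map from $\Z_k$ to $\{0,\dots,\ell\}$, and $\ln(\ell+1)<80$. Hence there are at most $2(\ell+1)^{2k}\leq 2\exp(16000\,\ell)$ choices for the two sequences and $e$. The total probability of failure is less than $1$.
\end{proof}

\noindent We fix one such $\chi$ for the rest of the paper. It is a finite table, independent of the input of the reduction.

\begin{cor}\label{PAIR}
Consider two selectors, with outputs $b_a$ and $\bar b_a$ respectively. For every strategy and every $e\in\{0,1\}$, they have settings such that $\chi(a,a')=e$ whenever neither $b_a$ nor $\bar b_{a'}$ is blocked.
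\end{cor}

\begin{proof}
Apply lemma \ref{SELECTOR} $\ell$ times to the first selector, each time taking as $T$ the union of the lists obtained before. This is allowed, because $10\,\ell=k/10$. We get $\ell$ settings with pairwise disjoint lists. Do the same for the second selector, and use lemma \ref{RAMSEY}.
\end{proof}

\section{Describing a formula by a game}\label{REDUCTION}

Let $\Phi$ be a simple formula, with the notation of section \ref{FORMULAS}. We build a game $(G_\Phi,h)$ in four steps.

\begin{enumerate}
\item For each universal variable $x_i$, take two selectors.

\item For each existential variable $y_j$, take a prover which observes the cliques of the selectors of all the variables in $D_j$. Since the dependency sets are disjoint, no selector has two observers. We call the outputs of the selectors and of the provers \textbf{sources}.

\item An \textbf{instance} of a term is a choice, for each of its universal literals $x_i=e$, of a pair $(a,a')$ with $\chi(a,a')=e$. Take one checker for each instance of each term. For a universal literal $x_i=e$ with chosen pair $(a,a')$, the checker has two inputs, which \textbf{request} output $a$ of the first selector of $x_i$ and output $a'$ of the second. For an existential literal $y_j=e$ it has one input, which requests output $e$ of the prover of $y_j$.

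\item Suppose a source is requested $\nu\geq 1$ times. Attach $\nu-1$ copiers in succession: the first has the source as its input, and each of the others has as its input a still unused output of an earlier one. This leaves $\nu$ unused ports (the source itself, if $\nu=1$). They serve as the $\nu$ checker inputs that request the source.
\end{enumerate}

\noindent A term has at most $k^6$ instances, so the game can be constructed in polynomial time. A checker has at most six inputs. Therefore the largest hatness that can occur is
$$30k=3000\cdot 2^{115}<2^{127}.$$

\begin{teo}\label{CORRECT}
The game $(G_\Phi,h)$ is winning if and only if $\Phi$ is true.
\end{teo}

The correspondence is as follows. The two elements selected for $x_i$ determine its value through $\chi$, the prover of $y_j$ computes the function $g_j$, and a checker wins when its term is satisfied. Conversely, the way in which the adversary sets a prover can depend only on the selectors that the prover observes; this is what turns a winning strategy into functions $g_j$ with the correct arguments.

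\begin{proof}
1) Suppose $\Phi$ is true, as witnessed by $g_1,\dots,g_m$. A colouring determines an assignment: put $x_i=\chi(a_i,a_i')$, where $a_i$ and $a_i'$ are the elements selected by the two selectors of $x_i$. The prover of $y_j$ can compute the values of the variables in $D_j$, and we let its bit be the corresponding value of $g_j$. All the gadgets use their intended strategies; sources that are never requested guess arbitrarily.

Suppose, for the sake of contradiction, that all vertices are wrong in some colouring. The resulting assignment to the $x_i$ and $y_j$ satisfies some term. Consider the instance of this term which chooses the pairs $(a_i,a_i')$. By lemmas \ref{SELECTOR} and \ref{PROVER}, all the sources requested by its checker are live. By repeated use of lemma \ref{COPIER}, all the inputs of this checker are live. Then some vertex is right, by lemma \ref{CHECKER}: a contradiction.

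2) Suppose the game is winning, and fix a winning strategy. For each $i$ and each $e\in\{0,1\}$, fix settings of the two selectors of $x_i$ as in corollary \ref{PAIR}; we call them the settings for $x_i=e$. An assignment $\xi$ to $D_j$ then determines the colours of all the vertices observed by the prover of $y_j$. For each such $\xi$, fix a setting of that prover as in lemma \ref{PROVER}, and let $g_j(\xi)$ be a bit $e$ such that output $1-e$ is blocked. We claim that these functions witness the truth of $\Phi$.

If they do not, take an assignment to the $x_i$ which, together with the values of the $g_j$, falsifies every term. Give the selectors and the provers the settings that correspond to this assignment. These are compatible, since the body of a selector is wrong whatever the colour of its observer. Next, set the copiers in the order in which they were attached, applying lemma \ref{COPIER} to the set $S_b$ that has already been obtained for the input $b$. After this, every port $b$ that is still uncoloured has a set $S_b$ of at least two colours; and every checker input that requests a blocked source is itself blocked.

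Each checker has a blocked input. Indeed, suppose that none of the sources it requests is blocked. For a universal literal $x_i=e$ of its term, with chosen pair $(a,a')$, corollary \ref{PAIR} says that $e=\chi(a,a')$ is the value of $x_i$. For an existential literal $y_j=e$, output $e$ of the prover is not blocked, so $e$ is the value of $g_j$. The term would then be satisfied, contrary to the choice of the assignment.

So we can set all the checkers, by lemma \ref{CHECKER}. The only vertices left are the sources that are never requested. The neighbours of such a source $b$ are already coloured, and we give it a colour in $S_b$ different from its guess. Now every port $b$ has a colour in $S_b$, so the bodies of all the gadgets are wrong. Thus every vertex is wrong, although the strategy is winning: a contradiction.
\end{proof}

\section{Complexity of the hat guessing number}\label{COMPLEXITY}

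For fixed $q$, let $q$-HATS be the problem of deciding whether a given undirected graph $G$ satisfies $\HG(G)\geq q$.

\begin{teo}\label{MAIN}
For every $q\geq 2^{385}$, the problem $q$-\emph{HATS} is \emph{NEXP}-complete. Moreover, there is a constant $w$, depending on $q$, such that it is \emph{NEXP}-complete on the graphs of pathwidth at most $w$ which have at most $w$ vertices of degree greater than $3q$.
\end{teo}

\begin{proof}
A strategy on a graph with $n$ vertices consists of $n$ tables with at most $q^{n-1}$ entries each, and it can be checked against all the $q^n$ colourings. So the problem is in NEXP.

For hardness, let $\Phi$ be a $\beta$-layered simple formula, with $\beta$ as in proposition \ref{SOURCE}. Since $16\cdot(2^{127})^3=2^{385}$, lemma \ref{UNIFORM} applies to $(G_\Phi,h)$. Together with theorem \ref{CORRECT}, it shows that $\HG(G_\Phi^q)\geq q$ if and only if $\Phi$ is true.

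It remains to examine the graph. Let $P$ be the set of the vertices $p$ of the provers; it has at most $\beta$ elements. In $G_\Phi$, every vertex outside $P$ has degree at most $k+29<q$, and uniformization adds fewer than $2q$ neighbours. The new vertices have degree less than $q$. So only vertices in $P$ can have degree greater than $3q$.

Assign to the layer of each variable its selectors or its prover, together with the copiers attached to their sources. Assign the vertex $v$ of each checker to the layer of its term, and each team added by uniformization to the layer of its outer neighbour. A variable occurs in at most $2\beta$ terms, so the number of vertices in a layer is bounded in terms of $\beta$ and $q$. Every edge which does not meet $P$ lies within a layer or joins two consecutive layers. Hence the unions of two consecutive layers, each enlarged by $P$, form a path decomposition of bounded width.
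\end{proof}

\noindent Since $\HG(G)\leq n$, the problem is still in NEXP, and thus NEXP-complete, when $q$ is part of the input.

\begin{cor}
Let $q\geq 2^{385}$.

a) The problem $q$-\emph{HATS} is neither in \emph{NP} nor in \emph{coNP}. In particular, $\HG$ cannot be computed in polynomial time.

b) If every graph $G$ with $\HG(G)\geq q$ has a winning strategy for $q$ colours that is computed by circuits of size polynomial in the size of $G$, then $\mathrm{NEXP}=\Sigma_2^p$.
\end{cor}

\begin{proof}
a) We have NP $\neq$ NEXP by the nondeterministic time hierarchy theorem (\cite{SFM}), which gives the first claim. If NEXP $\subseteq$ coNP, then NEXP $=$ EXP is closed under complement, and so NEXP $\subseteq$ NP, which is again impossible.

b) Guess the circuits, and then check universally that some vertex is right in every colouring.
\end{proof}

The few vertices of large degree in theorem \ref{MAIN} are essential. Without them the problem lies at the second level of the polynomial hierarchy, and it is complete for that level.

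\begin{teo}\label{DEGREE}
For every $q\geq 2^{385}$ and $\Delta\geq 3q$, the problem $q$-\emph{HATS} is $\Sigma_2^p$-complete on graphs of maximum degree at most $\Delta$.
\end{teo}

\begin{proof}
On these graphs a strategy has polynomial size, which gives membership in $\Sigma_2^p$. For hardness, apply the same reduction to the formulas of proposition \ref{SOURCE} b). The provers observe nothing, so now all the vertices of $G_\Phi^q$ have degree at most $3q$.
\end{proof}

\noindent The lower bound on $\Delta$ has the right order of magnitude: by the Lov\'asz Local Lemma, $\HG(G)\leq e(\Delta+1)$ for every graph of maximum degree $\Delta$ (\cite{Far}, \cite{BDFGM}). Finally, if both restrictions are imposed the problem becomes easy.

\begin{prop}\label{EASY}
For all fixed $q,\Delta,w$, the problem $q$-\emph{HATS} is decidable in linear time on graphs of maximum degree at most $\Delta$ and treewidth at most $w$.
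\end{prop}

\begin{proof}
Greedily label the vertices with $\Delta^2+1$ labels, so that vertices at distance one or two get different labels. A vertex can then refer to its neighbours by their labels, and its guessing function is one out of a fixed finite set of tables. The statement ``there is a choice of tables such that, for every colouring, some vertex is right'' is a monadic second-order sentence about the labelled graph. Such sentences can be evaluated in linear time on graphs of bounded treewidth (\cite{Cou}, \cite{Bod}).
\end{proof}

\section{Conclusions}

We have determined the complexity of computing the hat guessing number of an undirected graph, and of the game with any sufficiently large fixed number of colours. The table below collects the results; the constants in the words ``bounded'' may depend on $q$, and the hardness results need them to be large enough.

\begin{center}
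\begin{tabular}{|c|l|l|}
\hline
\textbf{Colours} & \textbf{Graphs} & \textbf{Complexity}\\
\hline\hline
$q\leq 3$ & all & P (\cite{BHKL}, \cite{KL})\\
\hline
$4\leq q<2^{385}$ & all & open\\
\hline
$q\geq 2^{385}$ & all & NEXP-complete (\ref{MAIN})\\
\hline
$q\geq 2^{385}$ & bounded pathwidth & NEXP-complete (\ref{MAIN})\\
\hline
$q\geq 2^{385}$ & bounded degree & $\Sigma_2^p$-complete (\ref{DEGREE})\\
\hline
any fixed $q$ & bounded degree and treewidth & linear time (\ref{EASY})\\
\hline
\end{tabular}
\end{center}

The first question that remains is where hardness begins. Our threshold comes from the Ramsey colouring, and it is then cubed by uniformization. It can surely be lowered, but the method depends on vertices that are very rarely right, and we do not expect it to reach four colours.

A second question concerns approximation. Relays and copiers are tuned to the number of colours, and the graphs $G_\Phi^q$ contain cliques of size close to $q$. Our reduction therefore says nothing about approximating $\HG$ within, say, a factor of $2$. For the same reason it does not cover bipartite or planar graphs.

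\pagebreak

\begin{center}
\Large\textbf{APPENDIX}
\end{center}

\appendix

\section{Proof of the Uniformization Lemma (lemma \ref{UNIFORM})}\label{APPUNIFORM}

The two teams attached to a vertex will each tell it one coordinate of its colour, leaving exactly $h(v)$ possibilities. A single team would do if $h(v)$ divided $q$; using two avoids any divisibility condition.

\begin{proof}
Fix a vertex $v$, write $h$ for $h(v)$, and put
$$t=\sqrt{q/h},\qquad d=\lceil t\rceil,\qquad j=\lfloor q/d\rfloor.$$
By assumption $t\geq 4h$. Clearly $hd^2\geq q$ and $dj\leq q$. Furthermore, $q/d>ht^2/(t+1)>h(t-1)$, so $j>h(t-2)>0$, and
\begin{equation}\label{EQJ}
\frac{j^2}{q}>h\Big(1-\frac2t\Big)^2>h-\frac{4h}t\geq h-1.
\end{equation}
Attach to $v$ two teams $Q_1,Q_2$ of type $(q-j,q)$, each with $v$ as its only outer neighbour. Doing this for every $v$ gives $G^q$.

1) Suppose $(G,h)$ is winning. For each $v$, fix an injection
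$$(\iota_0,\iota_1,\iota_2):\Z_q\rightarrow\Z_h\times\{1,\dots,d\}\times\{1,\dots,d\}$$
and pairwise disjoint sets $J_1,\dots,J_d\subseteq\Z_q$ of size $j$. The team $Q_i$ names the $q-j$ values outside $J_{\iota_i(c_v)}$. If it is wrong, its value lies in $J_{\iota_i(c_v)}$, and $v$ can read off $\iota_i(c_v)$.

The vertex $v$ guesses $\iota_0(c_v)$ by applying the winning strategy of $(G,h)$ to the $\iota_0$-coordinates of its neighbours in $G$. It reads the other two coordinates from $Q_1$ and $Q_2$, and guesses the colour that has these three coordinates. (If they are undefined, or no colour has them, it guesses arbitrarily.) If all the new teams are wrong, then a vertex that is right in the simulated game is right in $(G^q,q)$.

2) Suppose $(G^q,q)$ is winning, and fix a winning strategy. For each colour of $v$, lemma \ref{TEAM} shows that $Q_1$ and $Q_2$ are both wrong for at least a fraction $(j/q)^2$ of their joint colourings, since they do not see each other. By averaging, there is a joint colouring for which both are wrong for at least $j^2/q$ colours of $v$. By (\ref{EQJ}), we can choose a set $C_v$ of exactly $h$ such colours.

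Fix these colourings of the new teams, for all $v$. The guess of a vertex of $G$ now depends only on its neighbours in $G$. Whenever each $v$ gets a colour from $C_v$, all the new teams are wrong, so a vertex of $G$ is right. Identifying $C_v$ with $\Z_{h(v)}$, and replacing guesses outside $C_v$ by arbitrary ones, we obtain a winning strategy for $(G,h)$.
\end{proof}

\section{Proof of proposition \ref{SOURCE} a)}\label{APPLAYERED}

A \textbf{domino system} is a triple $(D,H,V)$, where $D$ is a finite set and $H,V\subseteq D\times D$. It \textbf{tiles} $\Z_s\times\Z_s$ with \textbf{initial condition} $w=w_0\dots w_{n-1}\in D^n$ if there is a map $\tau:\Z_s\times\Z_s\rightarrow D$ such that
$$(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V$$
for all $i,j$, and $\tau(i,0)=w_i$ for $i<n$.

We use Theorem 6.1.2 of \cite{BGG}. For every nondeterministic one-tape Turing machine, in a normal form that does not affect exponential time bounds, it provides a domino system and a length-preserving, linear-time translation of inputs into initial conditions, with the following properties. If the machine accepts an input within time and space $t$, then the system tiles $\Z_s\times\Z_s$ with the corresponding initial condition for all $s\geq t+2$. If the machine does not accept, there is no such tiling for any $s$. By padding, some NEXP-complete language is accepted by such a machine within time and space $2^n$. Hence there is a fixed domino system for which the following problem is NEXP-hard: given $w\in D^n$, decide whether the system tiles $\Z_s\times\Z_s$ with initial condition $w$, where $s=n+2^{n+1}$.

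\begin{proof}
We encode the elements of $\Z_s$ by words of length $2n+1$. The code of $i<n$ is $1^i0^{2n+1-i}$. The code of $n+i$, for $0\leq i<2^{n+1}$, is $1^n$ followed by the $(n+1)$-bit binary expansion of $i$. The unary part will allow us to check the initial condition with bounded memory. A cell of $\Z_s\times\Z_s$ is coded by a pair of such words.

Assume $D\subseteq\{0,1\}^r$. Take existential variables $y_1,\dots,y_r,y'_1,\dots,y'_r$. Give each of them a dependency set of its own, consisting of $2(2n+1)$ universal variables, which we read as a pair of words. Write $\vec y=(y_1,\dots,y_r)$ and $\vec y\,'=(y'_1,\dots,y'_r)$. Let $\psi$ be the following condition. \emph{If} the pairs of $y_1,\dots,y_r$ all code the same cell $u$, and the pairs of $y'_1,\dots,y'_r$ all code the same cell $v$, \emph{then}:
\begin{enumerate}
\item $\vec y,\vec y\,'\in D$, and $\vec y=\vec y\,'$ in case $u=v$
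\item $(\vec y,\vec y\,')\in H$ in case $v=u+(1,0)$, and $(\vec y,\vec y\,')\in V$ in case $v=u+(0,1)$
\item $\vec y=w_i$ in case $u=(i,0)$ with $i<n$.
\end{enumerate}
The formula with matrix $\psi$ is true if and only if a tiling exists. Indeed, a tiling provides the functions for both $\vec y$ and $\vec y\,'$. Conversely, witnessing functions define two maps from cells to $D$, which coincide by 1. and form a tiling by 2. and 3.

The condition $\psi$ can be evaluated by reading the $4r$ words in parallel from left to right, and then the existential variables, with an amount of memory independent of $w$; the transitions are allowed to depend on $w$ and on the current position. This is clear for checking that words are equal, that a word is a code, and that it is the code of $0$. The code of $i+1$ arises from the code of $i$ in one of three ways: the first $0$ of the unary part becomes $1$; or the unary part is $1^n$ and a final segment $01^j$ of the binary part becomes $10^j$; or the word of all ones becomes the word of all zeros. Each of these is recognized by a finite automaton. For 3., it suffices to store $w_i$ when the first $0$ of the first coordinate of $u$ is met at position $i<n$ (counting from $0$).

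Consequently $\psi$ is computed by a circuit of gates of fan-in at most two, arranged in $2n+2$ layers of bounded size. Each of the first $2n+1$ layers contains the universal variables of one position and the gates that update the memory. The last layer contains the existential variables and the gates that compute the output. A gate only reads from its own layer and from the preceding one.

Finally, we pass to disjunctive normal form as in \cite{CHLT}. Add a new universal variable for each gate, belonging to no dependency set. For each gate and each row of its truth table, form the term which says that the arguments of the gate have the values in that row, and that the variable of the gate has the incorrect value. Add one more term, saying that the variable of the output gate is $1$, and let $\varphi$ be the disjunction of all these terms. For a fixed assignment to the old variables, $\varphi$ holds for all values of the new ones if and only if $\psi$ holds. So we obtain a simple formula that is true if and only if a tiling exists. Placing each new variable and each term in the layer of its gate shows that it is $\beta$-layered, for a constant $\beta$ that depends only on the domino system. The construction takes polynomial time.
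\end{proof}

\end{document}
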